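\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Spectral Variation Inequalities for Normal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the order of growth of the constant in the matching form of the Bauer--Fike theorem. If $A$ is a normal $n\times n$ matrix and $B$ is arbitrary, their eigenvalues can be paired off within $20\sqrt n\,\|A-B\|$, and the order $\sqrt n$ is optimal. The previous general bound was $n\|A-B\|$. The estimate extends to diagonalizable matrices and to Gershgorin discs. When $B$ is also normal, we lower the dimension-free constant of Bhatia, Davis and Koosis from $2.9039$ to $1.721$. Both proofs split a function into linear factors and exploit the position of its roots.
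\end{abstract}

\section{Introduction}

Let $A,B$ be complex $n\times n$ matrices with eigenvalues $a_1,\dots,a_n$ and $b_1,\dots,b_n$, repeated according to multiplicity. Their \emph{optimal matching distance} is
$$
d(A,B)=\min_{\pi}\max_j|a_j-b_{\pi(j)}|,
$$
where $\pi$ runs over all permutations. If $A$ is normal, each linear factor $A-z$ obeys the elementary inequality
$$
\|(A-z)x\|\ge \dist(z,\sigma(A))\,\|x\|.
$$
Consequently every eigenvalue of $B$ lies within the operator norm $\|A-B\|$ of an eigenvalue of $A$. This is the Bauer--Fike theorem \cite{BF}. It does not provide a bijection between the two spectra, and the cost of requiring one is a classical problem of perturbation theory \cite{Bh,SS}. Let $\gamma_n$ and $c$ be the best constants in
\begin{align*}
d(A,B)&\le \gamma_n\|A-B\| &&(A\text{ normal, }B\text{ arbitrary, of size }n),\\
d(A,B)&\le c\,\|A-B\| &&(A,B\text{ normal, of any size}).
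\end{align*}

Following the eigenvalues along the segment from $A$ to $B$ gives $\gamma_n\le 2n-1$. Sun's inequality for the Hilbert--Schmidt norm \cite{Sun} gives $\gamma_n\le n$; see \cite{XZ} for later refinements. As far as we know, no bound $o(n)$ has been proved, while the known examples force only growth of order $\sqrt n$. For Hermitian $A$ the correct order is $\log n$, by Kahan \cite{Ka}.

Mirsky \cite{Mi} asked whether $c=1$, and Holbrook \cite{Ho} showed that $c>1$. Bhatia, Davis and McIntosh \cite{BDM} proved that $c$ is finite. Their method leads to a Fourier extremal problem, whose study by Bhatia, Davis and Koosis \cite{BDK} and by H\"ormander and Bernhardsson \cite{HB} gives $c<2.9039$. This is still the dimension-free bound recorded in the recent paper \cite{Ta}.

\medskip

One step in our bound for $c$ uses the technique of Larotonda \cite{La}, which develops an idea of Neeb \cite{Ne}. One writes a function as a product of linear factors and applies an elementary inequality to each of them. For a quotient of two entire functions with interlaced roots, one first pairs off the roots. In \cite{La} this is done for given functions such as $\sinh$ and $\cosh$. Here we do it for functions whose roots depend on the two matrices.

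\medskip

The main results are Theorems \ref{first} and \ref{second}. They yield
$$
\frac{\sqrt n}{10}\le\gamma_n\le 20\sqrt n,\qquad\quad c\le 1.721 .
$$
This settles the order of growth of $\gamma_n$. It does not determine the exact value of $c$. In Section \ref{secfirst} we factor the derivatives of a characteristic polynomial, and obtain a matching theorem for holomorphic families of matrices. Section \ref{secapp} specializes it to the theorems of Bauer--Fike and Gershgorin and proves the lower bound for $\gamma_n$. In Section \ref{secsecond} we pair the roots of a Weierstrass product with those of the cosine. This gives the bound for $c$, together with a version for von Neumann algebras and an estimate for Hilbert--Schmidt perturbations. Section \ref{secfinal} records two extensions.

\medskip

Several other ingredients have precedents. Schwarz lemmas for the roots of holomorphic families of polynomials were studied by Nokrane and Ransford \cite{NR}. Lemma \ref{approx} is the usual quantitative form of the Hartogs--Rosenthal theorem \cite[Ch.~II]{Ga}. Proposition \ref{bohr} is a nonlinear relative of Bohr's inequality. Its proof by comparison with a periodic function is in the tradition of the Sturm--Hurwitz theorem and of H\"ormander \cite{Hor}.

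\section{First main inequality}\label{secfirst}

As in \cite{BDM}, we use Hall's marriage theorem. If $\delta=d(A,B)>0$, the graph joining $a_i$ to $b_j$ when $|a_i-b_j|<\delta$ has no perfect matching. Hence there is a nonempty set $S\subset\sigma(A)$ with
\begin{equation}\label{hall}
\#\{j: a_j\in S\}>\#\{j:\dist(b_j,S)<\delta\}.
\end{equation}

Let $\Pi=\{\re w>0\}$, and let $\varrho$ be the distance of the hyperbolic metric $|dw|/\re w$. Thus $\varrho(x,y)=|\log(x/y)|$ for $x,y>0$. Write $e_p$ for the elementary symmetric polynomials in $n$ variables, with $e_0=1$, and put
$$
q_p=e_p/e_{p-1},\qquad 1\le p\le n .
$$
The quotient $q_p$ will serve as a holomorphic substitute for the $p$-th largest of $n$ positive numbers.

\begin{lem}\label{quot}
Let $1\le p\le n$.
\begin{enumerate}
\item The function $q_p$ maps $\Pi^n$ holomorphically into $\Pi$, and
$$\varrho(q_p(w),q_p(w'))\le\max_j\varrho(w_j,w_j').$$
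\item Let $w\in(0,\infty)^n$. If at least $k\ge p$ entries of $w$ are $\ge1$, then $q_p(w)\ge (k-p+1)/p$. If at most $l<p$ entries exceed $\varepsilon>0$, then $q_p(w)\le\varepsilon(n-p+1)/(p-l)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q$ be a nonconstant polynomial whose roots $\zeta_j$ lie in the open left half-plane. For $\re z\ge0$ each linear factor satisfies $\re (z-\zeta_j)^{-1}>0$. Therefore
$$
Q'(z)/Q(z)=\sum_j (z-\zeta_j)^{-1}\in\Pi ,
$$
and the roots of $Q'$ also lie in the open left half-plane. Apply this successively to $P(z)=\prod_j(1+zw_j)$ and its derivatives. We get $p\,q_p(w)=P^{(p)}(0)/P^{(p-1)}(0)\in\Pi$. If $R=\max_j\varrho(w_j,w'_j)$, there is a holomorphic map $\Pi\to\Pi^n$ sending $1$ to $w$ and $e^R$ to $w'$. The Schwarz--Pick lemma, applied to its composition with $q_p$, completes the first assertion.

The second follows from the identities
$$
p\,e_p=\sum_{|J|=p-1}w_J\sum_{j\notin J}w_j,\qquad
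(n-p+1)\,e_{p-1}=\sum_{|J|=p}w_J\sum_{j\in J}\frac1{w_j},
$$
where $w_J=\prod_{j\in J}w_j$. The inner sums are at least $k-p+1$ and $(p-l)/\varepsilon$ respectively.
\end{proof}

\begin{lem}\label{approx}
Let $G\subset\mathbb C$ be bounded and open, and let $\varphi:\mathbb C\to\mathbb R$ be $\kappa$-Lipschitz. Suppose that $\nabla\varphi=0$ almost everywhere on $G\setminus G_0$, where $G_0$ has area at most $\pi R^2$. Then there is a holomorphic function $H$ on $G$ with $|H-\varphi|\le\kappa R$.
\end{lem}
\begin{proof}
Integrating with respect to area, put
$$
H(z)=\varphi(z)-\frac1\pi\int_G\frac{\bar\partial\varphi(w)}{z-w}\,d^2w .
$$
This function is continuous, and $\bar\partial H=0$ on $G$ in the sense of distributions. So it is holomorphic there. Since $\varphi$ is real, $|\bar\partial\varphi|=|\nabla\varphi|/2\le\kappa/2$. The integral of $|z-w|^{-1}$ over $G_0$ is at most its integral over the disc of radius $R$ centred at $z$, which is $2\pi R$.
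\end{proof}

Let $r>0$. We call a family $B(t)$ of $n\times n$ matrices \emph{$r$-confined} if it is holomorphic for $|t|<5/4$, and every eigenvalue of every $B(t)$ lies at distance less than $5r/4$ from $\sigma(B(0))$. In the rest of this section, $a_j$ and $b_j$ are the eigenvalues of $B(0)$ and $B(1)$.

\begin{prop}\label{count}
Let $B(t)$ be $1$-confined, let $f:\mathbb C\to\mathbb R$ be $1$-Lipschitz, and let $s<s'$. Suppose that $\mu>0$ and that at most $\mu$ indices $j$ satisfy $s-\frac54<f(a_j)<s'+\frac54$. Then
$$
\#\{j:f(a_j)\le s\}-\#\{j:f(b_j)<s'\}\le n\exp\Big(3-\frac{s'-s}{2\sqrt\mu}\Big).
$$
\end{prop}
\begin{proof}
Call the two cardinalities $k$ and $l$. We may assume that $\Delta=k-l\ge1$. Let $G$ be the union of the open discs of radius $5/4$ about the $a_j$, and set
$$
\varphi=-\mu^{-1/2}\min\{(f-s)_+,\,s'-s\},\qquad X=\mu^{-1/2}(s'-s).
$$
The gradient of $\varphi$ vanishes almost everywhere outside $\{s<f<s'\}$, and at most $\mu$ of the discs meet this set. Lemma \ref{approx} gives a holomorphic $H$ on $G$ with $|H-\varphi|\le5/4<\pi/2$. In particular $e^H$ maps $G$ into $\Pi$.

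The exponential pulls the metric of $\Pi$ back to $|d\zeta|/\cos(\im\zeta)$. Integrating along the segment from $\varphi(z)$ to $H(z)$, and using $\cos(5/4)>0.31$, we find
\begin{equation}\label{err}
\varrho(e^{H(z)},e^{\varphi(z)})\le\int_0^{5/4}\frac{dy}{\cos y}\le\log\frac{2}{\cos(5/4)}<\log 6.5\qquad(z\in G).
\end{equation}

The matrix $W(t)=e^{H(B(t))}$ is defined by the analytic functional calculus. It is holomorphic in $t$ and its eigenvalues lie in $\Pi$. Let $g(t)$ be the value of $q_p$ at these eigenvalues. Then $g$ is a quotient of two coefficients of $\det(1+zW(t))$, so by Lemma \ref{quot} it is a holomorphic map of the disc $|t|<5/4$ into $\Pi$. The Schwarz--Pick lemma gives
$$\varrho(g(0),g(1))\le\log\frac{5/4+1}{5/4-1}=\log 9.$$
Since $9\cdot6.5^2<e^6$, the first part of Lemma \ref{quot} and (\ref{err}) yield
$$
q_p(e^{\varphi(a_1)},\dots,e^{\varphi(a_n)})\le e^6\,q_p(e^{\varphi(b_1)},\dots,e^{\varphi(b_n)}).
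$$
On the left, $k$ of the entries equal $1$. On the right, only $l$ of them exceed $e^{-X}$. Choose $p=l+\lceil\Delta/2\rceil$, so that $l<p\le k$. The second part of Lemma \ref{quot} gives
$$
e^{X-6}\le\frac{p\,(n-p+1)}{(p-l)(k-p+1)}\le\frac{\lfloor (n+1)^2/4\rfloor}{\lfloor(\Delta+1)^2/4\rfloor}\le\frac{n^2}{\Delta^2}.
$$
The last inequality is trivial for $\Delta=n$. For $\Delta<n$ it follows from $4\lfloor(\Delta+1)^2/4\rfloor\ge\Delta^2+2\Delta$ and $(1+1/n)^2\le1+2/\Delta$. Thus $\Delta\le ne^{3-X/2}$.
\end{proof}

A single application with $\mu=n$ would give a bound of order $\sqrt n\log n$. To remove the logarithm we iterate: each application shows that few eigenvalues lie near a set satisfying (\ref{hall}), which allows a smaller $\mu$ in the next one.

\begin{thm}\label{first}
If $B(t)$ is an $r$-confined family of $n\times n$ matrices, then
$$
d(B(0),B(1))\le 20\sqrt n\;r .
$$
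\end{thm}
\begin{proof}
By scaling we take $r=1$. Suppose that $\delta=d(B(0),B(1))>20\sqrt n$. Choose $S$ as in (\ref{hall}) and put
$$
f=\dist(\,\cdot\,,S),\qquad m(s)=\#\{j:0<f(a_j)\le s\}.
$$
If $5/4\le s<s'\le\delta$, $\mu>0$ and $m(s'+5/4)\le\mu$, then (\ref{hall}) and Proposition \ref{count} give
\begin{equation}\label{step}
m(s)+1\le n\exp\Big(3-\frac{s'-s}{2\sqrt\mu}\Big).
\end{equation}
Let $J$ be the integer with $16^J\le n<16^{J+1}$. Define $s_0=\delta$ and
$$
\mu_j=16^{-j}n,\qquad \ell_j=2\sqrt{\mu_j}\,\big(3+(j+1)\log16\big),\qquad s_{j+1}=s_j-\ell_j-\tfrac54 .
$$
We have $\sum_{j\ge0}\ell_j=(8+\frac{32}{9}\log 16)\sqrt n<18\sqrt n$ and $J+1\le 4^J\le\sqrt n$. Hence $s_{J+1}>0$.

Clearly $m(s_0+5/4)\le\mu_0$. Suppose that $m(s_j+5/4)\le\mu_j$ for some $j\le J$. Then (\ref{step}) applies with $s'=s_j$, $s=s_{j+1}+5/4$ and $\mu=\mu_j$, and gives
$$
m(s_{j+1}+5/4)+1\le\mu_{j+1}.
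$$
By induction this holds for $j=J$, which is impossible because $\mu_{J+1}<1$.
\end{proof}

\section{Applications}\label{secapp}

\subsection{The theorems of Bauer--Fike and Gershgorin}

\begin{cor}\label{bf}
Let $B=(B_{ij})$ be any $n\times n$ matrix.
\begin{enumerate}
\item If $A=X\Lambda X^{-1}$ with $\Lambda$ diagonal, then
$$
d(A,B)\le20\sqrt n\,\|X\|\,\|X^{-1}\|\,\|A-B\|.
$$
In particular $d(A,B)\le20\sqrt n\,\|A-B\|$ when $A$ is normal.
\item If $\sum_{j\ne i}|B_{ij}|\le r$ for every $i$, the eigenvalues of $B$ can be numbered so that $|b_i-B_{ii}|\le20\sqrt n\,r$ for every $i$.
\end{enumerate}
\end{cor}
\begin{proof}
In the first case put $r=\|X\|\|X^{-1}\|\|A-B\|$. In the second let $A$ be the diagonal part of $B$. We may assume that $r>0$. By the theorems of Bauer--Fike and Gershgorin respectively, the eigenvalues of $A+t(B-A)$ lie within $|t|r$ of $\sigma(A)$ for every complex $t$. So this family is $r$-confined.
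\end{proof}

\begin{rem}
The classical continuity argument gives both statements with the factor $2n-1$; see \cite[Ch.~IV]{SS}. It uses real $t$, and bounds the diameter of a chain of $n$ discs. With complex $t$, what matters is the square root of their total area. We have not optimized the constant $20$, and for normal $A$ Sun's bound is the smaller one when $n<400$.
\end{rem}

\subsection{The order of growth}

Normal matrices of norm one within $O(n^{-1/2})$ of a nilpotent matrix are known from the approximation theory of operators \cite[Ch.~2]{He}. Thus the order of the lower bound below is not new. We include a short construction based on Berg's gradual exchange technique \cite{Be}.

\begin{thm}
For every $n\ge1$ we have $\sqrt n/10\le\gamma_n\le20\sqrt n$.
\end{thm}
\begin{proof}
The upper bound is Corollary \ref{bf}. Since $\gamma_n\ge1$, for the lower bound we may assume that $n>100$. Let $m$ be the largest integer with $3m(m+1)\le n$. Then $m>\sqrt{n/3}-3/2>0.41\sqrt n$.

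On $\mathbb C^{m+1}$ let $D=\mathrm{diag}(0,1,\dots,m)$. Let $S_1,S_2$ be the matrices of the permutations $(0\,1)(2\,3)\cdots$ and $(1\,2)(3\,4)\cdots$ of $\{0,\dots,m\}$. Their product is a single cycle of length $m+1$. The orthogonal projections $P_j=(1-S_j)/2$ satisfy $\|[D,P_j]\|\le1/2$, so $\|[D,e^{i\theta P_j}]\|\le1$ for real $\theta$. Put $N=3m$ and
$$
W_k=e^{i\pi kP_1/N}e^{i\pi kP_2/N},\qquad D_k=W_{k+1}DW_k^* .
$$
Then $\|[D,W_k]\|\le2$ and $\|W_{k+1}-W_k\|\le2\pi/N$. It follows that $\|D_k-D\|\le2+2\pi/3<4.1$.

On the sum of $N$ copies of $\mathbb C^{m+1}$, indexed modulo $N$, define
$$
(Ax)_{k+1}=Dx_k,\qquad (Bx)_{k+1}=D_kx_k\qquad(0\le k<N).
$$
The matrix $A$ is normal, it has the eigenvalue $m$, and $\|A-B\|<4.1$. The product $D_{N-1}\cdots D_0=S_1S_2D^N$ is a weighted cyclic permutation with one zero weight, so it is nilpotent. The matrix $B^N$ is block diagonal, and its blocks are the cyclic rearrangements of this product. Hence $B$ is nilpotent. After adding zero blocks to reach size $n$, we get $\gamma_n\ge m/4.1>\sqrt n/10$.
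\end{proof}

\section{Second main inequality}\label{secsecond}

We now treat two normal operators. The first lemma is a scalar form of the pairing of interlaced roots in \cite[Section 4]{La}: the whole quotient is a convex combination of the constant $1$ and of resolvents.

\begin{lem}\label{pair}
Let $0<\alpha_1<\dots<\alpha_L$ and $\alpha_1\le\beta_1\le\alpha_2\le\dots\le\alpha_L\le\beta_L$. Then there are $c_0,\dots,c_L\ge0$ with sum $1$ such that
$$
\prod_{k=1}^L\frac{1-z/\beta_k}{1-z/\alpha_k}=c_0+\sum_{k=1}^L\frac{c_k}{1-z/\alpha_k}.
$$
\end{lem}
\begin{proof}
In the partial fraction expansion, $c_0=\prod_k\alpha_k/\beta_k>0$ and
$$
c_j=(1-\alpha_j/\beta_j)\prod_{k\ne j}\frac{1-\alpha_j/\beta_k}{1-\alpha_j/\alpha_k}.
$$
Every factor is nonnegative by interlacing. Setting $z=0$ gives the sum.
\end{proof}

Write $h_k=k-\frac12$ and $I_k=[h_k,h_{k+1}]$, and let $J_0$ be the Bessel function of order zero. By the Weierstrass factorization of the cosine,
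$$
K_*(x):=x\prod_{k\ge2}\Big(1-\frac{x^2}{h_k^2}\Big)=\frac{x\cos\pi x}{1-4x^2}.
$$

\begin{lem}\label{prod}
Let $z_k\in I_k$ for $k\ge2$, with $z_k=k$ for all large $k$, and put $K(x)=x\prod_{k\ge2}(1-x^2/z_k^2)$. Then $K\in L^1(\mathbb R)$, $\|K\|_{L^2(\mathbb R)}\le2$, and
$$
\int_0^\infty K(x)\sin(\xi x)\,dx=\int_0^\infty K(x)J_0(\xi x)\,dx=0\qquad(\xi\ge\pi).
$$
\end{lem}
\begin{proof}
The odd entire function $K$ is the product of $\sin\pi x$ and a rational function which is $O(x^{-2})$ at infinity. So it is integrable and of exponential type $\pi$. Its Fourier transform is continuous, and by the Paley--Wiener theorem it vanishes outside $(-\pi,\pi)$. This gives the first identity.

For the second we use the Mehler--Sonine formula \cite[\S6.13]{Wa},
$$
J_0(x)=\lim_{R\to\infty}\frac2\pi\int_1^R\frac{\sin(xs)}{\sqrt{s^2-1}}\,ds\qquad(x>0).
$$
The partial integrals are bounded uniformly in $x$ and $R$, because $(s^2-1)^{-1/2}-s^{-1}$ is integrable on $(1,\infty)$ and the sine integral is bounded. Hence the second identity follows from the first by Fubini's theorem and dominated convergence.

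It remains to bound the norm. For $k\ge1$ let
$$
g_k(x)=\frac{x\cos\pi x}{h_k^2-x^2}=\frac12\Big(\frac{\cos\pi x}{h_k-x}-\frac{\cos\pi x}{h_k+x}\Big).
$$
Both fractions in the bracket have $L^2$ norm $\pi$. Therefore the functions
$$
K_*=\frac{g_1}{4},\qquad \frac{K_*}{1-x^2/h_k^2}=\frac{h_k^2}{4h_k^2-1}\,(g_1-g_k)\quad(k\ge2)
$$
have norm at most $9\pi/16<2$. By Lemma \ref{pair} with $z=x^2$, each function
$$K_*(x)\prod_{k=2}^L\frac{1-x^2/z_k^2}{1-x^2/h_k^2}$$
is a convex combination of them. As $L\to\infty$ these converge to $K$ almost everywhere, and Fatou's lemma concludes the proof.
\end{proof}

\begin{prop}\label{bohr}
Let $p$ be a finite real linear combination of functions $J_0(\xi x)$ with $\xi\ge\pi$. Let $0<v<\pi$, and assume that $p^2+(p'/v)^2\le1$ on $[0,\infty)$. Then $p(1/2)\le\sin(v/2)$.
\end{prop}
\begin{proof}
The function $\theta=\arcsin p$ is $v$-Lipschitz, as one sees by differentiating $\arcsin(\lambda p)$ and letting $\lambda\uparrow1$. Let $\omega$ be the triangular wave given by $\omega(x)=(-1)^k(x-k)$ on $I_k$, $k\in\mathbb Z$. Put
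$$
\psi=\sin(v\omega),\qquad g=p-\psi .
$$
The function $\psi$ is odd, Lipschitz and $2$-periodic. So it is a uniformly convergent series in the functions $\sin(j\pi x)$, $j\ge1$. Consequently
\begin{equation}\label{orth}
\int_0^\infty Kg=0\quad\text{for every $K$ as in Lemma \ref{prod}.}
\end{equation}

Suppose that $g(1/2)>0$. Since $|v\omega|<\pi/2$, the function $g$ has the sign of $\theta-v\omega$. Moreover $(-1)^k(\theta-v\omega)$ is nonincreasing on $I_k\cap[0,\infty)$. The cases $k=0,1$ show that $g>0$ on $[0,3/2]$. For each $k\ge2$ we can choose $s_k\in I_k$ such that $(-1)^k(s_k-x)g(x)\ge0$ in the interior of $I_k$.

For $N\ge2$ let $K_N$ be the product of Lemma \ref{prod} with $z_k=s_k$ for $k\le N$ and $z_k=k$ for $k>N$. In the interior of $I_k$, $k\ge2$, it has the sign of $(-1)^k(z_k-x)$. On $(0,3/2)$ we have $K_N\ge K_*>0$, by comparing the factors. Hence $K_Ng\ge0$ on $[0,N+\frac12]$. Beyond this interval $K_N\psi\le0$, so there
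$$
K_Ng\ge-|K_N|\,\eta,\qquad \eta=(|p|-|\psi|)_+ .
$$
Now $p(x)=O(x^{-1/2})$, while $|\psi(x)|\ge\frac{2v}{\pi}|x-k|$ on $I_k$. So on $I_k$ the function $\eta$ is $O(k^{-1/2})$ and vanishes outside a set of length $O(k^{-1/2})$. Thus $\eta\in L^2(0,\infty)$. From (\ref{orth}) and Lemma \ref{prod} we obtain
$$
0<\int_0^{3/2}K_*\,g\le 2\,\|\eta\|_{L^2(N,\infty)} .
$$
The right side tends to $0$ as $N\to\infty$, a contradiction.
\end{proof}

Let $A=A_1+iA_2$ and $B=B_1+iB_2$ be bounded normal operators on a Hilbert space $\mathcal H$, with $A_j,B_j$ self-adjoint. Denote their spectral measures by $E_A,E_B$. For $t\in\mathbb R^2$ and $r\ge0$ put
$$
U(t)=e^{-i(t_1B_1+t_2B_2)}e^{i(t_1A_1+t_2A_2)},\qquad
\Phi_r=\frac1{2\pi}\int_0^{2\pi}U(r\cos\alpha,r\sin\alpha)\,d\alpha .
$$
For matrices, $\Phi_r$ is the image of the identity under $J_0(r|L_B-R_A|)$, where $L$ and $R$ are left and right multiplication.

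\begin{thm}\label{second}
Let $A\ne B$ be bounded normal operators and $v=\|A-B\|$.
\begin{enumerate}
\item For all $r\ge0$ and $x\in\mathcal H$, $\ \|\Phi_rx\|\ge(1-v^2r^2/4)\,\|x\|$.
\item Let $S,T\subset\mathbb C$ be Borel sets with $\dist(S,T)\ge\delta>v$, and let $r=\pi/(2\delta)$. Then
$$
\|E_B(T)\,\Phi_r\,E_A(S)\|\le\sin(vr).
$$
\end{enumerate}
\end{thm}
\begin{proof}
Fix a unit vector $x$ and put $u(t)=U(t)x$. Write $V=A-B=V_1+iV_2$, where $V_j=A_j-B_j$. By normality,
$$\partial_ju=i\,e^{-i(t_1B_1+t_2B_2)}\,V_j\,e^{i(t_1A_1+t_2A_2)}x.$$
Since $V_1^2+V_2^2=\frac12(V^*V+VV^*)\le v^2$, in polar coordinates we have
\begin{equation}\label{grad}
\|u\|=1,\qquad\|\partial_ru\|^2+r^{-2}\|\partial_\alpha u\|^2\le v^2 .
\end{equation}

In $L^2(d\alpha/2\pi;\mathcal H)$, split $u(r,\cdot)$ into its mean $\Phi_rx$ and a function of mean zero. Let $m(r)$ and $s(r)$ be the norms of these two orthogonal parts. They are Lipschitz functions with $m^2+s^2=1$. Averaging (\ref{grad}) and using Wirtinger's inequality $s\le\|\partial_\alpha u\|_{L^2}$, we get
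$$
m'^2+s'^2+s^2/r^2\le v^2\quad\text{almost everywhere.}
$$
From $mm'+ss'=0$ it follows that $m'^2=s^2(m'^2+s'^2)$. Hence
$$
|m'|=s\sqrt{m'^2+s'^2}\le\frac r2\Big(m'^2+s'^2+\frac{s^2}{r^2}\Big)\le\frac{v^2r}{2}.
$$
As $m(0)=1$, the first assertion follows.

For the second, rescale so that $\delta=\pi$, and assume first that both spectra are finite. Let $x$ and $y$ be unit vectors in the ranges of $E_A(S)$ and $E_B(T)$. Then
$$
p(r):=\re\langle\Phi_rx,y\rangle=\sum_{a\in S,\ b\in T}J_0(r|a-b|)\,\re\langle E_A(\{a\})x,E_B(\{b\})y\rangle
$$
is a finite sum in which all $|a-b|\ge\pi$. By (\ref{grad}), the vector $\partial_ru$ has norm at most $v$ and is orthogonal to $u$ for the real inner product $\re\langle\cdot,\cdot\rangle$. Bessel's inequality gives
$$
(\re\langle u,y\rangle)^2+v^{-2}(\re\langle\partial_ru,y\rangle)^2\le1 .
$$
Averaging over $\alpha$ and using convexity, we get $p^2+(p'/v)^2\le1$. So $p(1/2)\le\sin(v/2)$ by Proposition \ref{bohr}, which is the assertion.

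In general, approximate $A$ and $B$ in norm by finitely valued Borel functions of them, chosen to map $S$ into $S$ and $T$ into $T$ respectively. The vectors $x,y$ remain in the corresponding spectral subspaces. Since $\Phi_r$ and $v$ depend continuously on $(A,B)$, the inequality passes to the limit.
\end{proof}

\subsection{The matching distance of two normal operators}

For $S\subset\mathbb C$ write $S_\delta=\{z:\dist(z,S)<\delta\}$.

\begin{cor}\label{normal}
Let $A,B$ be normal elements of a von Neumann algebra $M$, and let $\delta>1.721\,\|A-B\|$. Then for every Borel set $S$, the projection $E_A(S)$ is equivalent in $M$ to a subprojection of $E_B(S_\delta)$. In particular, normal matrices of any size satisfy
$$
d(A,B)\le1.721\,\|A-B\|\le\sqrt3\,\|A-B\| .
$$
\end{cor}
\begin{proof}
We may assume that $A\ne B$. Let $r=\pi/(2\delta)$ and $\tau=r\|A-B\|$. Then $\tau<0.913$, and so
$$
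\sin\tau+\tau^2/4<0.7915+0.2084<1 .
$$
Put $Y=E_B(S_\delta)\Phi_rE_A(S)\in M$. By Theorem \ref{second} with $T=\mathbb C\setminus S_\delta$,
$$\|Yx\|\ge(1-\tau^2/4-\sin\tau)\|x\|$$
on the range of $E_A(S)$. So the partial isometry in the polar decomposition of $Y$ has initial projection $E_A(S)$ and final projection below $E_B(S_\delta)$. For matrices, comparing ranks shows that (\ref{hall}) fails for every $S$. Hence no $\delta>1.721\|A-B\|$ can equal $d(A,B)$.
\end{proof}

\begin{rem}
The method of \cite{BDM,BDK} bounds $E_B(T)E_A(S)$ by solving a linear Sylvester equation. We depart from it in two ways: we insert $\Phi_r$ between the projections, and we use the fact that $u$ stays on the unit sphere. This is why the value of the Fourier extremal problem in \cite{BDK,HB} is no obstruction. Comparisons of spectral projections of this kind, with the earlier constant, are used by Davidson \cite{Da} and by Hiai and Nakamura \cite{HN} to bound the distance between unitary orbits from below.
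\end{rem}

\subsection{Hilbert--Schmidt perturbations}

Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. For $A$ normal and $B$ arbitrary, Sun \cite{Sun} bounds the $\ell^2$ matching distance by $\sqrt n\,\|A-B\|_2$. Combining his starting point with Corollary \ref{normal} shows that the factor needed for $d(A,B)$ is much smaller.

\begin{cor}
If $A$ is normal and $B$ is arbitrary, both of size $n$, then
$$
d(A,B)\le\sqrt3\,\big(1+2\sqrt{1+\log 2n}\,\big)\,\|A-B\|_2 .
$$
No factor smaller than $\sqrt{\log n}$ is possible.
\end{cor}
\begin{proof}
In a suitable orthonormal basis $B=D+N$, with $D$ diagonal and $N$ strictly upper triangular. Put $V=B-A$, and let $P$ be the projection onto the first $k-1$ coordinates. Since $A$ is normal,
$$\|PAP^\perp\|_2=\|P^\perp AP\|_2=\|P^\perp VP\|_2.$$
Therefore $\sum_{i<k\le j}|N_{ij}|^2=\|PBP^\perp\|_2^2\le2\|V\|_2^2$ for each $k$.

For a unit vector $x$ and $i<j$, put $w_{ij}=\sum_{i<k\le j}(|x_k|^2+1/n)$, so that $1/n\le w_{ij}\le2$. Then
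$$
\sum_{i<j}|N_{ij}|^2w_{ij}\le4\|V\|_2^2,\qquad
\sum_{j>i}\frac{|x_j|^2}{w_{ij}}\le1+\int_{1/n}^2\frac{dw}{w}\quad\text{for each }i.
$$
The Cauchy--Schwarz inequality in each row gives $\|Nx\|^2\le4(1+\log2n)\|V\|_2^2$. Now apply Corollary \ref{normal} to $A$ and $D$, using $d(A,B)=d(A,D)$ and $\|A-D\|\le\|V\|_2+\|N\|$.

For the last assertion let $n\ge2$, let $C$ be the cyclic shift, and let $Z$ be the nilpotent shift obtained by deleting its corner entry. Take $A=\sum_{k=1}^{n-1}C^k/k$ and $B=\sum_{k=1}^{n-1}Z^k/k$. With $h=\sum_{k=1}^{n-1}1/k\ge\log n$, we have $d(A,B)=h$ and $\|A-B\|_2=\sqrt h$.
\end{proof}

\section{Further generalizations}\label{secfinal}

Theorem \ref{first} uses only the location of the eigenvalues. This has two further consequences.

\begin{enumerate}
\item The first part of Corollary \ref{bf} holds, with the same constant, for the operator norm on $\ell^p_n$, $1\le p\le\infty$. More generally it holds for any operator norm in which a diagonal matrix has norm equal to its spectral radius, since this is all that the Bauer--Fike inclusion requires.

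\item If $B(t)$ is $r$-confined and $B(0)$ has real spectrum, then
$$
d(B(0),B(1))\le(8+2\log n)\,r .
$$
Indeed, for $r=1$ one can run the proof of Proposition \ref{count} with $f=\re z$, $H(z)=s-z$, $\varphi=\re H$ and $X=s'-s$. It gives $s'-s\le6+2\log n$ whenever $\Delta\ge1$. Applying this to $B(t)$ and to $-B(t)$ shows that the ordered real parts differ by at most $6+2\log n$, while the imaginary parts are less than $5/4$ in modulus. Thus Kahan's logarithmic bound \cite{Ka} holds, with a larger constant, in all the settings above.
\end{enumerate}

The exact value of $c$ remains open, as does the question whether $\gamma_n/\sqrt n$ converges.

\begin{thebibliography}{99}

\bibitem{BF} F.~L. Bauer, C.~T. Fike, \emph{Norms and exclusion theorems}, Numer. Math. 2 (1960), 137--141.

\bibitem{Be} I.~D. Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. 21 (1974), 377--383.

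\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Springer, New York, 1997.

\bibitem{BDK} R. Bhatia, C. Davis, P. Koosis, \emph{An extremal problem in Fourier analysis with applications to operator theory}, J. Funct. Anal. 82 (1989), 138--150.

\bibitem{BDM} R. Bhatia, C. Davis, A. McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. 52/53 (1983), 45--67.

\bibitem{Da} K.~R. Davidson, \emph{The distance between unitary orbits of normal operators}, Acta Sci. Math. (Szeged) 50 (1986), 213--223.

\bibitem{Ga} T.~W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{He} D.~A. Herrero, \emph{Approximation of Hilbert Space Operators}, Vol.~I, Pitman, 1982.

\bibitem{HN} F. Hiai, Y. Nakamura, \emph{Distance between unitary orbits in von Neumann algebras}, Pacific J. Math. 138 (1989), 259--294.

\bibitem{Ho} J.~A. Holbrook, \emph{Spectral variation of normal matrices}, Linear Algebra Appl. 174 (1992), 131--144.

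\bibitem{Hor} L. H\"ormander, \emph{A new proof and a generalization of an inequality of Bohr}, Math. Scand. 2 (1954), 33--45.

\bibitem{HB} L. H\"ormander, B. Bernhardsson, \emph{An extension of Bohr's inequality}, in: Boundary Value Problems for Partial Differential Equations and Applications, Masson, Paris, 1993, 179--194.

\bibitem{Ka} W. Kahan, \emph{Spectra of nearly Hermitian matrices}, Proc. Amer. Math. Soc. 48 (1975), 11--17.

\bibitem{La} G. Larotonda, \emph{Norm inequalities in operator ideals}, J. Funct. Anal. 255 (2008), 3208--3228.

\bibitem{Mi} L. Mirsky, \emph{Symmetric gauge functions and unitarily invariant norms}, Quart. J. Math. Oxford 11 (1960), 50--59.

\bibitem{Ne} K.-H. Neeb, \emph{A Cartan--Hadamard theorem for Banach--Finsler manifolds}, Geom. Dedicata 95 (2002), 115--156.

\bibitem{NR} A. Nokrane, T. Ransford, \emph{Schwarz's lemma for algebroid multifunctions}, Complex Variables Theory Appl. 45 (2001), 183--196.

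\bibitem{SS} G.~W. Stewart, J.-G. Sun, \emph{Matrix Perturbation Theory}, Academic Press, 1990.

\bibitem{Sun} J.-G. Sun, \emph{On the variation of the spectrum of a normal matrix}, Linear Algebra Appl. 246 (1996), 215--223.

\bibitem{Ta} Q. Tang, \emph{A truncated singular-value bound for spectral variation of normal matrices}, arXiv:2609.09177 (2026).

\bibitem{Wa} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{XZ} X. Xu, C.-S. Zhang, \emph{New perturbation bounds for the spectrum of a normal matrix}, arXiv:1612.05759 (2016).

\end{thebibliography}

\end{document}
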